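# Point–hyperplane incidences over arbitrary fields: a short proof by rank descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milojević, Sudakov and Tomon determined the order of the maximum number of incidences between $m$ points and $n$ hyperplanes in dimension $d$, over all fields, when the incidence graph is $K_{s,s}$-free. We give a short, self-contained proof of both their upper bound and its tightness. The upper bound repeats one pigeonhole step, first on the columns and then on the rows of a matrix, until the rank is at most one. It also gives a constant independent of the dimension. The lower bound uses one explicit polynomial map and a count of monomials.

## 1. Introduction

Let $I(\mathcal P,\mathcal H)$ be the number of incidences between a set $\mathcal P$ of points and a set $\mathcal H$ of hyperplanes in $\mathbb F^d$. The configuration is *$K_{s,s}$-free* if no $s$ of the points lie on $s$ common hyperplanes of $\mathcal H$. We assume $d\ge2$, since for $d=1$ hyperplanes are points and $I\le\min\{|\mathcal P|,|\mathcal H|\}$. Put
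$$\alpha_t=\frac{t}{d+2-t},\qquad \beta_t=\frac{t}{d+1-t},$$
and define
$$
E_\alpha(m,n)=\begin{cases}
m & \text{if }\alpha\in(0,\beta_1],\\
m^{1-\frac1{d+2-t}}\,n & \text{if }\alpha\in[\beta_{t-1},\alpha_t],\quad 2\le t\le d,\\
m\,n^{1-\frac1t} & \text{if }\alpha\in[\alpha_t,\beta_t],\quad 2\le t\le d,\\
n & \text{if }\alpha\in[\beta_d,\infty).
\end{cases}
$$
At a common endpoint of two ranges, either formula may be used. The following is the main theorem of [MST].

**Theorem 1** (Milojević, Sudakov, Tomon [MST, Theorem 1.2]).

1. *Over any field $\mathbb F$, a $K_{s,s}$-free configuration of $m$ points and $n=m^\alpha$ hyperplanes in $\mathbb F^d$ has at most $C(d,s)E_\alpha(m,n)$ incidences.*
2. *There are $s=s(d)$ and $c=c(d)>0$ with the following property. For every $\alpha>0$ and sufficiently large $m$, there are a field $\mathbb F$ and a $K_{s,s}$-free configuration of $m$ points and $n=\lfloor m^\alpha\rfloor$ hyperplanes in $\mathbb F^d$ with at least $cE_\alpha(m,n)$ incidences. In the first and last ranges of $\alpha$ one can take $c=1$.*

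Better bounds are known under assumptions on the field. See Apfelbaum and Sharir [AS] for $\mathbb R^d$, and Lewko [L] for the plane in large characteristic.

### The previous proof

The only proof of the whole of Theorem 1 that I know is the original one. Its upper bound has three stages:

- Incidence graphs are shown to avoid a family of induced subgraphs.
- A count in an auxiliary hypergraph gives a criterion for finding one of these subgraphs.
- Dependent random choice, with a specially designed sampling procedure, verifies the criterion.

Its lower bound quotes the existence of optimal subspace evasive sets. That is a theorem of Dvir and Lovett [DL], with other proofs and refinements in [DKL, ST, LNZ].

### What is new

We deduce Theorem 1 from two statements, neither of which involves ranges of $\alpha$. An *$r\times s$ zero block* of a matrix is a choice of $r$ rows and $s$ columns whose common entries are all zero. Rows and columns are counted by position, so repetitions are allowed.

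**Theorem A.** *Let $a,b,r,s,m,n$ be positive integers. An $m\times n$ matrix over any field, of rank at most $a+b$ and with no $r\times s$ zero block, has fewer than*
$$6mn\cdot\max\left\{(s/n)^{1/a},\ (r/m)^{1/b}\right\}$$
*zero entries.*

**Theorem B.** *Let $u,v\ge2$ be integers with $u+v=d+2$, and let $m,n$ be positive integers. For every prime power $q\ge d\max\{m^{1/u},n^{1/v}\}$, there is a $K_{d!+1,\,d!+1}$-free configuration of $m$ points and $n$ hyperplanes in $\mathbb F_q^d$ with at least $mn/q$ incidences.*

These give Theorem 1 for **all** $m\ge1$, with
$$C(d,s)=6s,\qquad s(d)=d!+1,\qquad c(d)=\frac1{3d}.$$
For $m=n$, they also improve the constant $8(s+d^3)$ of [MST] to $6s^{1/\lceil (d+1)/2\rceil}$.

The proofs use only linear algebra, polynomial interpolation and averaging. They use none of the three stages above, and no result from the references.

### Sources of the ideas

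The translation between incidences and zeros of low-rank matrices is standard; see [SS, HMST]. Our rank-dropping step is projection from a point, written in matrix form, and I claim no novelty for projection itself. In particular, Pham and Xue [PX, §2.1] prove a weighted incidence estimate over any field from a planar Cauchy–Schwarz bound, using projections and a weighted second moment. The simplification here is to apply one greedy step to *both* sides of the matrix, all the way down to rank one. No planar estimate, weights or moments are then needed.

The plan of using evasive sets for both the points and the normal vectors follows [BK, BCV, ST, MST]. Random translation is used in the unit distance construction of [MST]. Lemma 3 below is a parametrised variant of the construction in [DL], from which we take the use of distinct powers, echelon form and monomial reduction. Dvir and Lovett define their set by equations. Defining ours as an image makes its size immediate and removes the need for their nonlinear change of variables.

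## 2. The upper bound

Call a row *nonzero* if it has a nonzero entry. We use the following fact.

> $(\ast)$ If we keep only the columns in which a given nonzero row vanishes, the rank drops.

Indeed, the columns we keep lie in a coordinate hyperplane, and some original column does not.

**Lemma 2.** *Let $k\ge1$ be an integer, $0<\varepsilon\le1$ and $\delta\ge2\varepsilon$. Let $A$ be an $m\times n$ matrix with no $r\times s$ zero block, where $\varepsilon m\ge r$ and $\varepsilon^kn\ge s$. Suppose that $A$ has at least $(\delta+2\varepsilon)mn$ zeros. Then $A$ has at least $\varepsilon^kn$ columns, each with at least $\delta m$ zeros, that together have rank at most $\operatorname{rank}A-k$.*

*Proof.* Delete all columns with fewer than $\delta m$ zeros. The remaining matrix $A_0$ has at least $2\varepsilon mn$ zeros.

Let $0\le j<k$. Suppose that $A_j$ consists of columns of $A_0$ and has at least $2\varepsilon^{j+1}mn$ zeros. Then $A_j$ has at least $2\varepsilon^{j+1}n\ge s$ columns, so fewer than $r\le\varepsilon m$ of its rows are identically zero. Every column has at least $2\varepsilon m$ zeros, so at least half of the zeros of $A_j$ lie in nonzero rows. Hence some nonzero row of $A_j$ has at least $\varepsilon^{j+1}n$ zeros.

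Let $A_{j+1}$ consist of the columns of $A_j$ in which this row vanishes. It has at least $\varepsilon^{j+1}n$ columns, and hence at least $2\varepsilon^{j+2}mn$ zeros. By $(\ast)$, its rank is smaller than that of $A_j$. After $k$ steps, the columns of $A_k$ are as required. ∎

*Proof of Theorem A.* Let $\varepsilon=\max\{(s/n)^{1/a},(r/m)^{1/b}\}$, so that
$$\varepsilon^an\ge s,\qquad \varepsilon^bm\ge r.$$
Suppose that the matrix $A$ has at least $6\varepsilon mn$ zeros. Then $\varepsilon<1$, so both inequalities also hold with smaller exponents.

Apply Lemma 2 with $k=a-1$ and $\delta=4\varepsilon$. (If $a=1$, just keep all of $A$.) We obtain an $m\times n'$ submatrix $B$ of rank at most $b+1$, with $n'\ge\varepsilon^{a-1}n$ and with at least $4\varepsilon mn'$ zeros.

The transpose of $B$ has no $s\times r$ zero block, and we have $\varepsilon n'\ge s$ and $\varepsilon^bm\ge r$. So Lemma 2 applies to it with $k=b$ and $\delta=2\varepsilon$. We obtain at least $\varepsilon^bm\ge r$ rows of $B$, each with at least $2\varepsilon n'\ge s$ zeros, that together have rank at most one.

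These rows are all multiples of one of them, so they have $s$ zeros in common. This gives an $r\times s$ zero block, a contradiction. ∎

## 3. The construction

A *flat* is a nonempty affine subspace.

**Lemma 3.** *Let $q$ be a prime power and $1\le k\le d\le q$. There is a set $S_k\subseteq\mathbb F_q^d$ of size at least $q^k/k!$ that has at most $d!$ points in each flat of codimension at least $k$.*

*Proof.* Fix distinct $c_1,\dots,c_d\in\mathbb F_q$. Let $S_k$ be the set of all points
$$\varphi(f)=\big(f(c_1),\,f(c_2)^2,\,\dots,\,f(c_d)^d\big),\qquad f\in\mathbb F_q[T],\quad \deg f<k.$$
The point $\varphi(f)$ leaves at most $i$ possibilities for $f(c_i)$, and the values $f(c_1),\dots,f(c_k)$ determine $f$. Hence $|S_k|\ge q^k/k!$.

It suffices to consider a flat $L$ of codimension exactly $k$. By Gaussian elimination, there is a $k$-element set $J\subseteq\{1,\dots,d\}$ such that $L$ is given by equations
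$$x_i=\lambda_i+\sum_{j<i}\lambda_{ij}x_j\qquad(i\in J).$$
By Lagrange interpolation, the values $z_i=f(c_i)$ with $i\in J$ are linear coordinates on the space of polynomials of degree less than $k$. Each $f(c_j)$ is therefore a linear form $\ell_j(z)$. The condition $\varphi(f)\in L$ becomes
$$z_i^{\,i}=\lambda_i+\sum_{j<i}\lambda_{ij}\,\ell_j(z)^j\qquad(i\in J).\tag{1}$$
The right-hand side has total degree less than $i$.

Let $Z\subseteq\mathbb F_q^J$ be the solution set of (1). The functions $Z\to\mathbb F_q$ form a space of dimension $|Z|$, and by interpolation this space is spanned by monomials. By (1), a monomial divisible by some $z_i^{\,i}$ agrees on $Z$ with a polynomial of smaller total degree. Repeating this reduction, we see that the space is spanned by the monomials in which each $z_i$ has exponent less than $i$. Thus
$$|S_k\cap L|\le|Z|\le\prod_{i\in J}i\le d!.\qquad ∎$$

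*Proof of Theorem B.* We have $2\le u,v\le d\le q$, and $d^k\ge2\cdot k!$ for $2\le k\le d$. So Lemma 3 gives $|S_u|\ge2m$ and $|S_v|\ge2n$. Choose any $X\subseteq S_u$ of size $m$ and any $W\subseteq S_v\setminus\{0\}$ of size $n$. Let $\mathcal H$ consist of the $n$ distinct hyperplanes
$$\{x:\ w\cdot x=1\},\qquad w\in W.$$
For fixed $x\in X$ and $w\in W$, exactly a $1/q$ fraction of all $y\in\mathbb F_q^d$ satisfy $w\cdot(x+y)=1$. Hence some translate $\mathcal P=X+y$ has $I(\mathcal P,\mathcal H)\ge mn/q$.

Now take $d!+1$ points of $\mathcal P$ that lie on a hyperplane of $\mathcal H$. By Lemma 3, their affine span has dimension at least $d-u+1=v-1$. So $v$ of them, say $p_1,\dots,p_v$, are affinely independent. They lie on a hyperplane that misses the origin, so they are also linearly independent.

The equations $w\cdot p_1=\dots=w\cdot p_v=1$ therefore confine $w$ to a flat of codimension $v$. By Lemma 3, this flat contains at most $d!$ elements of $W$. So at most $d!$ hyperplanes of $\mathcal H$ contain all the chosen points. ∎

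## 4. Deduction of Theorem 1

**Upper bound.** Write the points as $p_i$ and the hyperplanes as $\{x:w_j\cdot x=h_j\}$. The matrix $(w_j\cdot p_i-h_j)_{i,j}$ has rank at most $d+1$, and its zeros are the incidences.

Fix $a\in\{1,\dots,d\}$ and put $b=d+1-a$, so that $\beta_a=a/b$. Theorem A with $r=s$ gives $I\le6s\,mn\max\{n^{-1/a},m^{-1/b}\}$. Since $n=m^\alpha$, this says that
$$I\le 6s\,mn^{1-\frac1a}\quad\text{if }\alpha\le\beta_a,\qquad\qquad I\le 6s\,m^{1-\frac1{d+1-a}}\,n\quad\text{if }\alpha\ge\beta_a.$$
The first inequality, with $a=1$ and $a=t$, gives the first and third ranges. The second, with $a=t-1$ and $a=d$, gives the second and fourth.

**Tightness.** Let $n=\lfloor m^\alpha\rfloor$, so that $n\le m^\alpha\le2n$. For $2\le t\le d$, put
$$u=d+2-t,\qquad v=t,\qquad M=\max\{m^{1/u},n^{1/t}\}.$$
Take a power $q$ of $2$ with $dM\le q<2dM$. Theorem B gives a $K_{d!+1,\,d!+1}$-free configuration with at least $mn/(2dM)$ incidences.

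- If $\alpha\le\alpha_t=t/u$, then $M=m^{1/u}$.
- If $\alpha\ge\alpha_t$, then $M\le m^{\alpha/t}\le\sqrt2\,n^{1/t}$.

This proves the two middle ranges with $c=1/(3d)$.

For the outer ranges, use any field with at least $\max\{m,n\}$ elements. Taking $n$ parallel hyperplanes and $m$ points on one of them gives $m$ incidences. Taking $n$ hyperplanes of the form $x_2=\lambda x_1$ and $m$ points of the $x_2$-axis, including the origin, gives $n$ incidences. Both configurations are $K_{2,2}$-free. This completes the proof of Theorem 1. ∎

## 5. Two further consequences

**The balanced case.** Let $D\ge2$ and $t=\lceil D/2\rceil$. An $n\times n$ matrix of rank at most $D$ with no $s\times s$ zero block has at most
$$6s^{1/t}n^{2-1/t}\tag{2}$$
zeros. For $s\le n$ this is Theorem A with $a=t$ and $b=D-t$, and for $s>n$ it is trivial.

Taking $D=d+1$ recovers [MST, Theorem 1.1], with $6s^{1/t}$ in place of $O(s+d^3)$.

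**Unit distances.** For a set of $n$ points in $\mathbb F^d$, consider the matrix indexed by pairs of these points with entries
$$(x-y)\cdot(x-y)-1=x\cdot x-2\,x\cdot y+(y\cdot y-1).$$
It has rank at most $d+2$, and its diagonal entries are nonzero. An $s\times s$ zero block is therefore a copy of $K_{s,s}$ in the unit distance graph. If there is no such copy, (2) bounds the number of unordered pairs at unit distance by $3s^{1/t}n^{2-1/t}$, where $t=\lceil d/2\rceil+1$. This recovers [MST, Theorem 1.6] with an explicit constant.
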